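\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\CC}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dd}{\mathrm d}

\title{Hyperelliptic Brill--Noether loci via Lagrange interpolation}
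\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Budur--Doan that the minors of a
catalecticant matrix are local equations for the Brill--Noether loci of a
hyperelliptic curve. The local coordinates are given by a closed formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ denote a hyperelliptic curve, smooth and projective over $\CC$, and
let $g\geq2$ be its genus. For $0\leq d\leq g-1$ and $r\geq0$, the line
bundles of degree $d$ with at least $r+1$ independent sections form a closed
subscheme
\[
 W^r_d(C)\subset\Pic^d(C),
\]
see \cite[Chapter IV, \S3]{ACGH}. Given $L\in W^0_d(C)$, put
\[
 \ell=h^0(C,L),\qquad \ell'=h^1(C,L)=g-d+\ell-1,\qquad b=d-2\ell+2.
\]
Then $\ell'\geq\ell\geq1$ and $\ell+\ell'-1+b=g$. We write
\[
 \Cat_{\ell',\ell}(z)=(z_{a+j})_{0\leq a<\ell',\ 0\leq j<\ell}
\]
for the catalecticant, or Hankel, matrix with entries
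$z_0,\ldots,z_{\ell+\ell'-2}$, and $I_s$ for the ideal generated by the minors
of size $s$ of a matrix.

\begin{theorem}[Budur--Doan {\cite[Theorem~1.1]{BD26}}]\label{thm:main}
One has $b\geq0$, and $\Pic^d(C)$ admits \'etale coordinates
$z_0,\ldots,z_{\ell+\ell'-2},u_1,\ldots,u_b$ centered at $L$ such that, for all
$0\leq r\leq\ell-1$ at once, the scheme $W^r_d(C)$ is defined near $L$ by
$I_{\ell-r}(\Cat_{\ell',\ell}(z))$. Thus a single \'etale-local isomorphism,
and hence a single isomorphism of analytic germs, gives
\[
 \bigl(\Pic^d(C),W^r_d(C),L\bigr)\simeq
 \bigl(\Aff^{\ell+\ell'-1}\times\Aff^b,\,
 V(I_{\ell-r}(\Cat_{\ell',\ell}(z)))\times\Aff^b,\,0\bigr)
\]
for all these $r$.
\end{theorem}

The problem goes back to \cite[Question~4.11]{BD23}. The evidence for it was
the shape of the tangent cones \cite[Proposition~8.17]{BD23} and the work of
Schnell--Yang \cite{SY} on hyperelliptic theta divisors. For the consequences
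of the theorem for the singularities and the topology of $W^r_d(C)$ we refer to
\cite{BD26}.

We prove Theorem~\ref{thm:main} by writing the coordinates down. Let $x$ be a
function of degree two on $C$, with polar divisor $A$. We express $L$ as
$\OO_C(kA-p_1-\cdots-p_n)$, where the $p_i$ are simple zeros of a suitable
function $w$. Replace the $p_i$ by points $q_i$, of which the first $g$ move
and the others stay fixed. This is an \'etale chart of $\Pic^d(C)$, and the
coordinates on it are
\begin{equation}\label{eq:intro}
 z_m=\sum_{i=1}^{n}
 \frac{x(q_i)^m\,w(q_i)}{\prod_{j\neq i}\bigl(x(q_i)-x(q_j)\bigr)},
 \qquad 0\leq m\leq g-1,
\end{equation}
the last $b$ of them serving as $u_1,\ldots,u_b$.

\begin{remark}
There are two things to prove: that the loci are defined by a catalecticant
matrix, and that its $\ell+\ell'-1$ entries have independent differentials. For
the first, Budur--Doan push a Poincar\'e bundle forward to a family of rank-two
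bundles on $\PP^1$, show that locally this family is an extension of two fixed
line bundles, and compute the boundary map as a Yoneda product
\cite[\S\S2, 4, 5]{BD26}. For the second, they identify the derivative of the
boundary map with the dual of the Petri map, whose rank they compute separately
\cite[\S\S3, 6.2]{BD26}.

None of these steps is needed here, since both facts can be read off from
\eqref{eq:intro}. The first is Lagrange's interpolation formula, and the second
is the nonvanishing of a Vandermonde determinant. The geometric input consists
of Riemann--Roch with duality, Bertini's theorem, and the differential of the
Abel--Jacobi map. As in \cite[\S6.1]{BD26}, Fitting ideals take care of the
scheme structure.
\end{remark}

\begin{remark}
The algebra we use is old. Sums of the form \eqref{eq:intro} and their Hankel
matrices were introduced by Jacobi \cite{Jacobi} to solve the rational
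interpolation problem; see \cite{UB} for a modern account. The elimination in
Proposition~\ref{prop:cat} is his. Describing divisors on a hyperelliptic curve
by interpolation is the basis of the Jacobi--Mumford model of the Jacobian
\cite[Chapter~IIIa]{Mumford}. Hankel determinants also occur as conditions on
multiples of a point, in Cayley's criterion for Poncelet polygons \cite{GH} and
in Cantor's division polynomials \cite{Cantor}. What is added here is a choice
of interpolation data for which Jacobi's sums are local coordinates at a
prescribed $L$.
\end{remark}

\section{Hyperelliptic divisors}

For a divisor $G$ on $C$ we regard $H^0(G)=H^0(C,\OO_C(G))$ as the space of
rational functions $f$ with $\operatorname{div}(f)+G\geq0$. Let $K$ be a
canonical divisor. As above, $x:C\to\PP^1$ has degree two and $A=x^*(\infty)$.
By a fiber we mean a divisor $x^*(c)$ with $c\in\PP^1$. The first lemma is
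classical.

\begin{lemma}\label{lem:growth}
If $h^0(G)>0$, then $h^0(G+jA)\geq h^0(G)+j$ for all $j\geq0$. Moreover
$K\sim(g-1)A$, and $1,x,\ldots,x^{g-1}$ is a basis of $H^0((g-1)A)$.
\end{lemma}

\begin{proof}
The space $H^0(G+A)$ contains both $V=H^0(G)\neq0$ and $xV$. Multiplication by
the nonconstant function $x$ has no eigenvector, so $xV\not\subset V$. The
inequality follows by induction. The divisor $(g-1)A$ has degree $2g-2$ and the
$g$ independent sections $1,\ldots,x^{g-1}$, so Riemann--Roch gives the rest.
\end{proof}

From now on
\[
 k=g+\ell,\qquad n=2k-d=k+1+\ell'.
\]

\begin{lemma}\label{lem:nodes}
One has $b\geq0$. There are a divisor $D=p_1+\cdots+p_n$ and a rational
function $w$ on $C$ such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $L\simeq\OO_C(kA-D)$, and $x(p_1),\ldots,x(p_n)$ are finite and distinct;
\item $w$ has a simple zero at every $p_i$;
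\item $1,x,\ldots,x^k,\ w,xw,\ldots,x^{\ell-1}w$ is a basis of $H^0(kA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $L=\OO_C(E)$. Since $h^0(E)=\ell$, Lemma~\ref{lem:growth} forces
$h^0(E-\ell A)=0$. By duality, $h^1(kA-E-F)=0$ for every fiber $F$, so every
fiber imposes two independent conditions on $|kA-E|$. This system is therefore
nonempty and free of base points. As the fibers form a one-parameter family,
its general member $D$ contains none of them. A general $D$ is also reduced, by
Bertini's theorem, and avoids $A$ and the finitely many base points of $L$. Fix
such a $D$; it satisfies (i).

(ii) The divisor $E-(\ell-1)A$ has degree $b$. Riemann--Roch, together with
Lemma~\ref{lem:growth} for $G=K-E$, gives
\[
 h^0\bigl(E-(\ell-1)A\bigr)\geq(b+1-g)+(\ell'+\ell-1)=1.
\]
Hence $b\geq0$. Since $E-(\ell-1)A\sim(g+1)A-D$, we can choose
\[
 0\neq w\in H^0\bigl((g+1)A-D\bigr).
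\]
The $\ell$ independent functions $w,xw,\ldots,x^{\ell-1}w$ lie in
$H^0(kA-D)\simeq H^0(C,L)$, so they span it. A multiple zero of $w$ at $p_i$
would thus make $p_i$ a base point of $L$, which we excluded.

(iii) If $w$ belonged to $\CC(x)$, it would be a nonzero polynomial in $x$ of
degree at most $g+1$ with $n>g+1$ distinct roots. So $w\notin\CC(x)$, and the
listed functions are linearly independent. They lie in $H^0(kA)$, which has
dimension $2k+1-g=k+1+\ell$ because $2k>2g-2$.
\end{proof}

\section{Moving points and the catalecticant presentation}

For $q=(q_1,\ldots,q_g)\in(C\setminus A)^g$, put $q_i=p_i$ for $g<i\leq n$.
Consider the regular functions of $q$
\[
 x_i=x(q_i),\qquad w_i=w(q_i),\qquad
 \Delta_i=\prod_{1\leq j\leq n,\ j\neq i}(x_i-x_j)\qquad(1\leq i\leq n).
\]
Let $U=\Spec R$ be the affine open subset of $(C\setminus A)^g$ on which no
$\Delta_i$ vanishes. By Lemma~\ref{lem:nodes}(i) it contains
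$p=(p_1,\ldots,p_g)$, and the morphism
\[
 \alpha:U\longrightarrow\Pic^d(C),\qquad
 q\longmapsto\OO_C(kA-q_1-\cdots-q_n),
\]
sends $p$ to $L$. As in \eqref{eq:intro}, let
\[
 z_m=\sum_{i=1}^n\frac{x_i^mw_i}{\Delta_i}\in R,\qquad
 \Psi=(z_0,\ldots,z_{g-1}):U\longrightarrow\Aff^g.
\]

\begin{lemma}\label{lem:etale}
The map $\alpha$ is \'etale. The map $\Psi$ is \'etale at $p$, and $\Psi(p)=0$.
\end{lemma}

\begin{proof}
All three varieties are smooth of dimension $g$. Up to sign and translation,
$\alpha$ is the Abel--Jacobi map, whose codifferential at $q$ evaluates
holomorphic $1$-forms at the distinct points $q_1,\ldots,q_g$. Its kernel is
$H^0(K-q_1-\cdots-q_g)$. By Lemma~\ref{lem:growth}, this is the space of
polynomials of degree less than $g$ vanishing at the $g$ distinct numbers
$x(q_1),\ldots,x(q_g)$, so it is zero.

Put $t_i=w_i/\Delta_i$. By Lemma~\ref{lem:nodes}(ii), $t_i=0$ for $i>g$, while
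$t_1,\ldots,t_g$ are local coordinates on $U$ centered at $p$. Thus
$z_m=\sum_{i=1}^g x_i^mt_i$ vanishes at $p$, and
\[
 (\dd z_m)_p=\sum_{i=1}^g x(p_i)^m\,(\dd t_i)_p,\qquad 0\leq m\leq g-1.
\]
The Vandermonde matrix $(x(p_i)^m)$ is invertible, so $\Psi$ is \'etale at $p$.
\end{proof}

Let $Q_i\subset C\times U$ be the graph of $q\mapsto q_i$. The divisors
$Q_1,\ldots,Q_n$ and $A_U=A\times U$ are pairwise disjoint, and $\alpha$ is the
classifying map of the line bundle
\[
 \Lcal=\OO_{C\times U}(kA_U-Q_1-\cdots-Q_n).
\]

\begin{proposition}\label{prop:cat}
There is an isomorphism of $R$-modules
\[
 H^1(C\times U,\Lcal)\simeq
 \coker\bigl(\Cat_{\ell',\ell}(z):R^\ell\to R^{\ell'}\bigr).
\]
\end{proposition}

\begin{proof}
Since $h^1(kA)=0$, the sequence
$0\to\Lcal\to\OO(kA_U)\to\bigoplus_i\OO_{Q_i}\to0$ exhibits
$H^1(C\times U,\Lcal)$ as the cokernel of
\[
 \ev:H^0(kA)\otimes_\CC R\longrightarrow R^n,\qquad
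 f\longmapsto\bigl(f(q_1),\ldots,f(q_n)\bigr).
\]
We use the basis of Lemma~\ref{lem:nodes}(iii), and first divide $R^n$ by the
images of $1,x,\ldots,x^k$.

The vectors $e_m=(x_1^m,\ldots,x_n^m)$ with $0\leq m<n$ form a basis of $R^n$,
since their Vandermonde determinant is a unit. Taking the coefficient of
$T^{n-1}$ in Lagrange's formula
$T^m=\sum_i(x_i^m/\Delta_i)\prod_{j\neq i}(T-x_j)$ gives
\begin{equation}\label{eq:lagrange}
 \sum_{i=1}^n\frac{x_i^m}{\Delta_i}=
 \begin{cases}
  0,&0\leq m<n-1,\\
  1,&m=n-1.
 \end{cases}
\end{equation}
Define
\[
 \lambda:R^n\longrightarrow R^{\ell'},\qquad
 (c_1,\ldots,c_n)\longmapsto
 \Bigl(\sum_{i=1}^n\frac{x_i^ac_i}{\Delta_i}\Bigr)_{0\leq a<\ell'}.
\]
Recall that $n=k+1+\ell'$. By \eqref{eq:lagrange}, $\lambda$ kills
$e_0,\ldots,e_k$, and its matrix on the remaining $\ell'$ vectors
$e_{k+1},\ldots,e_{n-1}$ has ones on the antidiagonal and zeros above it. So
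$\lambda$ is surjective, and its kernel is spanned by
$e_0=\ev(1),\ldots,e_k=\ev(x^k)$. Consequently $\coker(\ev)$ is the quotient of
$R^{\ell'}$ by the vectors
\[
 \lambda\bigl(\ev(x^jw)\bigr)
 =\Bigl(\sum_{i=1}^n\frac{x_i^{a+j}w_i}{\Delta_i}\Bigr)_{0\leq a<\ell'}
 =(z_{a+j})_{0\leq a<\ell'},\qquad 0\leq j<\ell.
\]
These are the columns of $\Cat_{\ell',\ell}(z)$.
\end{proof}

\section{The scheme structure and the normal form}

It remains to recall how the schemes $W^r_d(C)$ are defined. If a module $M$ is
the cokernel of a matrix with $N$ rows, its Fitting ideal $\Fitt_j(M)$ is
generated by the minors of size $N-j$. This ideal depends only on $M$, commutes
with base change, and is unaffected by tensoring $M$ with an invertible module;
see \cite[\S20.2]{Eisenbud}.

Let $\Pcal$ be a Poincar\'e bundle on $C\times\Pic^d(C)$ and $\nu$ the
projection to $\Pic^d(C)$. In \cite[Chapter IV, \S3]{ACGH}, twisting by a
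divisor of large degree $N$ presents $R^1\nu_*\Pcal$ as the cokernel of a map
from a vector bundle of rank $N+d+1-g$ to one of rank $N$, and $W^r_d(C)$ is
defined by the minors of size $N+d+1-g-r$ of this map. In other words, its
ideal is
\begin{equation}\label{eq:fitting}
 \Fitt_{g-d+r-1}(R^1\nu_*\Pcal).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:nodes} gives $b\geq0$. Put $u_j=z_{\ell+\ell'-2+j}$ for
$1\leq j\leq b$, so that $\Psi=(z_0,\ldots,z_{\ell+\ell'-2},u_1,\ldots,u_b)$.
By Lemma~\ref{lem:etale}, both maps in
\[
 (\Pic^d(C),L)\xleftarrow{\ \alpha\ }(U,p)\xrightarrow{\ \Psi\ }
 (\Aff^{\ell+\ell'-1}\times\Aff^b,0)
\]
are \'etale at $p$. In particular they are isomorphisms of analytic germs.

By the universal property of $\Pcal$, the bundles $(\id\times\alpha)^*\Pcal$ and
$\Lcal$ differ by a line bundle pulled back from $U$. Flat base change,
\eqref{eq:fitting}, and Proposition~\ref{prop:cat} now show that the ideal of
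$\alpha^{-1}(W^r_d(C))$ in $R$ is
\[
 \Fitt_{g-d+r-1}\bigl(H^1(C\times U,\Lcal)\bigr)
 =I_{\ell-r}\bigl(\Cat_{\ell',\ell}(z)\bigr),
\]
because $\ell'-(g-d+r-1)=\ell-r$. This holds for all $0\leq r\leq\ell-1$, and
neither $\alpha$ nor $\Psi$ depends on $r$.
\end{proof}

\begin{remark}
The coordinates are in fact regular on a Zariski neighborhood of $L$. The
symmetric group $\mathfrak S_g$ acts freely on $U$ and leaves $\alpha$ and
$\Psi$ invariant. We saw in Lemma~\ref{lem:etale} that $q_1+\cdots+q_g$ is
nonspecial for $q\in U$, so it is the only effective divisor in its class. The
\'etale map $U/\mathfrak S_g\to\Pic^d(C)$ is therefore injective, hence an open
immersion. Thus the $z_m$ descend to $\alpha(U)$, and so do the equalities of
ideals, by faithful flatness.
\end{remark}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I},
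Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[BD23]{BD23}
N.~Budur, A.-K.~Doan,
\emph{Deformations with cohomology constraints: a review},
arXiv:2311.08052.

\bibitem[BD26]{BD26}
N.~Budur, A.-K.~Doan,
\emph{Hyperelliptic Brill--Noether loci},
arXiv:2608.21301.

\bibitem[Ca]{Cantor}
D.~G.~Cantor,
\emph{On the analogue of the division polynomials for hyperelliptic curves},
J. Reine Angew. Math. 447 (1994), 91--145.

\bibitem[Ei]{Eisenbud}
D.~Eisenbud,
\emph{Commutative algebra with a view toward algebraic geometry},
Grad. Texts in Math. 150, Springer, 1995.

\bibitem[GH]{GH}
P.~Griffiths, J.~Harris,
\emph{On Cayley's explicit solution to Poncelet's porism},
Enseign. Math. 24 (1978), 31--40.

\bibitem[Ja]{Jacobi}
C.~G.~J.~Jacobi,
\emph{\"Uber die Darstellung einer Reihe gegebner Werthe durch eine gebrochne
rationale Function},
J. Reine Angew. Math. 30 (1846), 127--156.

\bibitem[Mu]{Mumford}
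D.~Mumford,
\emph{Tata lectures on theta II},
Progr. Math. 43, Birkh\"auser, 1984.

\bibitem[SY]{SY}
C.~Schnell, R.~Yang,
\emph{A log resolution for the theta divisor of a hyperelliptic curve},
arXiv:2206.07075.

\bibitem[UB]{UB}
A.~Yu.~Uteshev, I.~Baravy,
\emph{Solution of interpolation problems via the Hankel polynomial
construction},
arXiv:1603.08752.

\end{thebibliography}

\end{document}
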